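\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rk}}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}

\title{\bf Optimal Competitive Ratios for Online Subadditive Function Maximization under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm builds an independent set of a known matroid, adding elements but never removing them. Set functions arrive one by one, and each pays its value on the set held at that moment. The benchmark is the best fixed independent set in hindsight. Buchbinder, Naor, Ravi and Singh introduced this problem and obtained a polylogarithmic competitive ratio when the arriving functions are weighted matroid rank functions.

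We determine the competitive ratio for the entire class of complement-free, that is, monotone subadditive, functions. Take matroids of rank $r$ on $m$ elements, and $n$ functions whose nonzero singleton values differ by a factor of at most $\rho$. For a wide range of these parameters, the optimal randomized ratio is $\Theta(\sqrt{r\log m\log(n\rho)})$. We also find the ratio of every individual matroid up to logarithmic factors: it is the largest $R$ such that some restriction of rank at least $R^2$ has $R$ disjoint bases. In terms of $m$, the worst case is therefore $m^{1/3}$ up to logarithmic factors. The lower bounds hold for XOS functions and against unlimited computation, and the square root persists when the functions are drawn independently from a known distribution. The algorithm also attains the optimal trade-off between competitive ratio and number of value queries.
\end{abstract}

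\section{Introduction}

A planner who adds features to a product, or facilities to a town, has to commit before most of the users are known, and can seldom take a commitment back. Every user benefits from whatever is in place on arrival. Buchbinder, Naor, Ravi and Singh~\cite{BNRS} modelled this as the online construction of an independent set in a matroid, with one utility function per user. Their model contains the problem of picking a winner and the online maximum coverage problem of Awerbuch, Azar, Fiat and Leighton~\cite{AAFL}. They showed that irrevocability costs only a polylogarithmic factor if each utility is the weighted rank function of a matroid.

Many simple utilities are not of this kind, and are not even submodular. A user may have several ways of doing a job, and count the available features that support the best one. This is a maximum of additive functions, also called an XOS function. XOS functions in turn belong to the class of subadditive functions, the widest class in the standard hierarchy of utilities without complements~\cite{LLN}. We ask how much irrevocability costs for this whole class, and how the cost depends on the constraint. We answer the first question up to a constant factor and the second up to logarithmic factors.

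\subsection{Problem Setting, Main Results and Techniques}

A matroid $\M$ of rank $r$ on a set $E$ of $m$ elements is known in advance. In round $i=1,\dots,n$, a monotone subadditive function $f_i:2^E\to\mathbb{R}_+$ with $f_i(\emptyset)=0$ is revealed. The algorithm then chooses an independent set $F_i\supseteq F_{i-1}$, where $F_0=\emptyset$. Put
\[
\ALG=\sum_{i=1}^n f_i(F_i),\qquad \OPT=\max_{O\text{ independent}}\ \sum_{i=1}^n f_i(O).
\]
The algorithm is $c$-competitive if $\Ex[\ALG]\ge \OPT/c$ for every sequence fixed in advance. Let $\rho\ge1$ bound the ratio between any two nonzero values $f_i(\{e\})$. We assume that $n$ and $\rho$ are known, and drop this assumption in Section~\ref{sec:ext}. All logarithmic factors are collected in
\[
B=\log(2m)\cdot\log(2nr\rho).
\]

\begin{theorem}\label{thm:upper}
For every matroid there is a randomized online algorithm that is $O(\sqrt{rB}+r^{1/4}B)$-competitive for monotone subadditive functions.
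\end{theorem}

The first term is optimal, including its logarithms.

\begin{theorem}\label{thm:lower}
Let $\M$ be the uniform matroid of rank $r$ on $m\ge r^3$ elements.
\begin{enumerate}
\item[(a)] If $n\ge r^2$ and $B\le r$, then every randomized online algorithm has competitive ratio $\Omega(\sqrt{rB})$, even if all the functions are XOS.
\item[(b)] There is a distribution on XOS functions with the following property. If $n=\lfloor\sqrt r\rfloor$ functions are drawn from it independently, then every online algorithm has $\Ex[\ALG]=O(\Ex[\OPT]/\sqrt r)$, even if it knows the distribution.
\end{enumerate}
\end{theorem}

Thus, whenever $m\ge r^3$, $n\ge r^2$ and $B^2\le r$, the optimal ratio is $\Theta(\sqrt{r\log m\log(n\rho)})$. For example, it is $\Theta(\sqrt r\log r)$ if in addition $m$, $n$ and $\rho$ are polynomial in $r$.

Many matroids are easier than their rank suggests, and a single parameter accounts for the difference. Let $R(\M)$ be the largest integer $R$ such that some restriction of $\M$ has rank at least $R^2$ and has $R$ pairwise disjoint bases.

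\begin{theorem}\label{thm:every}
Let $\M$ be any matroid and let $R=R(\M)$. There is an $O(R\sqrt B+\sqrt R\,B)$-competitive algorithm for monotone subadditive functions on $\M$. If $n\ge 8R^2$, then every algorithm for $\M$ has competitive ratio $\Omega(R)$, even for XOS functions and $\rho=1$.
\end{theorem}

We always have $R^3\le m$. A uniform matroid has $R=\Theta(\min\{\sqrt r,m/r\})$, so the worst ratio on $m$ elements is $m^{1/3}$ up to logarithmic factors. The graphic matroid of the complete graph on $v$ vertices has $R=\Theta(\sqrt v)$.

The algorithm of Theorem~\ref{thm:upper} does not run in polynomial time. No algorithm with this guarantee can do so using value queries: in the range above, we show that the optimal ratio with $m^{\Theta(u)}$ queries per round is $\Theta(r/u+\sqrt{rB})$. Our lower bounds use functions that are not submodular, and we make no claim of optimality for the submodular subclass.

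\medskip\noindent{\bf Main Techniques.}
The algorithm of~\cite{BNRS} rounds a fractional solution element by element. For subadditive functions, the marginal value of one element says little about its use, so our algorithm selects \emph{blocks} of up to $t$ elements. Some block of the optimum keeps about a $t/r$ fraction of its value. There are about $m^t$ blocks, and we show that about $tB$ selections are enough to keep up with the best of them. The selected blocks use $t^2B$ elements in total, so we can afford $t\approx\sqrt{r/B}$.

The difficulty is that an early selection may make a good block infeasible, so the block to compete with depends on the algorithm's own coins. We give every block an independent random threshold, and compare the actual run with the run in which that one threshold is infinite. This gives a guarantee against all blocks that are still feasible at the end. To see that a good block is among them, we replace the optimum by an independent set that keeps half its value after any small part is deleted.

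In the lower bound, the adversary fixes exponentially many random sets of size $r$ and discards half of them in each phase. Each user counts the largest overlap with a surviving set. An overlap of about $t$ is available for free. We show that one feasible set can exceed this overlap by only $O(r)$ in total, summed over all the random sets. Each unit of excess then pays off for only two phases in expectation.

\subsection{Related results}

The closest work is~\cite{BNRS}, which gives the ratio $O(\log^2 n\log m\log 2\rho)$ for weighted rank functions, and~\cite{AAFL}, which gives tight polylogarithmic bounds for coverage under a cardinality constraint. Devanur et al.~\cite{DDSSS} extended the algorithm of~\cite{BNRS} to all monotone submodular functions, with a ratio that grows like $\sqrt m$. We know of no earlier bound in this model that is specific to XOS or subadditive functions. Selecting an option with a probability that grows exponentially in its past performance is an idea of~\cite{AAFL}, and it also underlies~\cite{BNRS}. Our lower bound builds on the classical hard inputs for picking a winner, which eliminate candidates at random and stop at an unknown scale.

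The offline problem with a cardinality constraint is known as combinatorial public projects~\cite{PSS}. Schapira and Singer~\cite{SS} showed that it becomes hard to approximate beyond submodular utilities. Cutting an optimum into pieces is a standard way to use subadditivity, and set families with small overlaps are a standard source of query and communication lower bounds; see~\cite{DNS,MSV,Nisan}. Theorem~\ref{thm:lower} is of a different nature, since it limits algorithms that see each function in full and have unbounded time.

In other online models, stochastic assumptions lead to small ratios. Singla~\cite{Singla} recently obtained a constant ratio for the matroid secretary problem. Rubinstein and Singla~\cite{RS} gave polylogarithmic prophet and secretary bounds for one subadditive function whose elements arrive online. Correa and Cristi~\cite{CC} gave a constant prophet inequality for allocating items to subadditive buyers. By Theorem~\ref{thm:lower}(b), nothing comparable is true when the users share the chosen set.

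On the covering side, Gupta and Levin~\cite{GL} obtained polylogarithmic ratios for online submodular cover. Doron-Arad and Naor~\cite{DN} proved a square-root lower bound for randomized online set cover. Hoppenworth, Long, Mahabadi and Tarnawski~\cite{HLMT} proved unconditional lower bounds for online Min-Rep and directed network design by hiding a low-degree polynomial. Theorem~\ref{thm:short} below adapts that approach to maximization.

\section{Preliminaries}

A function $f$ is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions. We write $G=\sum_i f_i$, which is again monotone and subadditive. We use $x^+=\max\{x,0\}$, and $\log$ is the base $2$ logarithm.

The rank function of $\M$ is $\rk$, and $\M|S$ is the restriction of $\M$ to $S$. Loops can be deleted, so we assume that every singleton is independent. We need two facts about matroids.

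\begin{fact}\label{fact:exchange}
If $F$ and $O$ are independent, then there is a set $Z\subseteq O$ with $|Z|\le|F|$ such that $F\cup(O\setminus Z)$ is independent.
\end{fact}

Indeed, extend $F$ to a maximal independent subset $F'$ of $F\cup O$ and let $Z=O\setminus F'$. Since $|F'|\ge|O|$, we have $|Z|\le|F|$.

\begin{fact}[Edmonds; see {\cite[Chapter 42]{Schrijver}}]\label{fact:edmonds}
Let $w$ be a positive integer. A set $S$ is a union of $w$ independent sets if and only if $|A|\le w\,\rk(A)$ for all $A\subseteq S$. The matroid $\M|S$ has $w$ disjoint bases if and only if $|S\setminus A|\ge w(\rk(S)-\rk(A))$ for all $A\subseteq S$.
\end{fact}

\section{Random Thresholds and the Online Algorithm}\label{sec:alg}

We prove a version of Theorem~\ref{thm:upper} in which the block size is capped by a parameter $u$. Theorem~\ref{thm:upper} is the case $u=\lceil\sqrt{r/B}\rceil$. Throughout this section,
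\[
L=\lceil\ln(2m)\rceil+2,\qquad \Lambda=\lfloor\log(r^2n\rho)\rfloor+1,\qquad\text{so that}\quad L\Lambda\le 8B.
\]

\begin{theorem}\label{thm:cap}
For every integer $u\ge1$ there is an $O(r/u+\sqrt{rB}+r^{1/4}B)$-competitive algorithm that makes $O(\Lambda(2m)^u)$ value and independence queries per round.
\end{theorem}

\subsection{Selecting Blocks for a Given Target}

The basic procedure has a block size $t$, a target $\tau>0$, and an integer quota $K$ with $1\le K\le tL$. Let $\T$ be the family of nonempty sets of at most $t$ elements, which we call blocks. Put $\beta=\tau/(tL)$. Since $|\T|\le(2m)^t$, we have
\begin{equation}\label{eq:count}
|\T|\,\ee^{-\tau/\beta}\le\ee^{-2}.
\end{equation}
The procedure adds blocks to the algorithm's current set $F$. A block $T$ is \emph{live} if the procedure has selected fewer than $K$ blocks, $T$ is not one of them, and $F\cup T$ is independent.

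\algbox{{\bf Select$(t,\tau,K)$:}
\begin{itemize}\setlength{\itemsep}{1pt}
\item For each $T\in\T$, set $y_T\gets0$ and $\theta_T\gets(\tau-\beta X_T)^+$, where the $X_T$ are independent exponential random variables of mean $1$.
\item In round $i$, visit the blocks once, in a fixed order. If $T$ is live when it is visited:
\begin{itemize}
\item Set $y_T\gets y_T+(f_i(T)-f_i(F))^+$.
\item If $y_T>\theta_T$, select $T$ and set $F\gets F\cup T$.
\end{itemize}
\end{itemize}}

We will run several copies of Select on the same set $F$. They have independent thresholds and take turns in a fixed order in every round. The next three lemmas concern any one copy, while $F_i$ and $\ALG$ refer to the shared set. Let $Q$ be the number of blocks that this copy selects.

The first lemma says that a selection earns about $\beta$ on average.

\begin{lemma}[\textbf{Gain Lemma}]\label{lem:gain}
$\Ex[\ALG]\ge\beta\,(\Ex[Q]-\ee^{-2})$.
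\end{lemma}

\begin{proof}
Suppose that $T$ is selected in round $i_T$, and let $A_T$ be the set $F$ just before this happens. Define
\[
\gamma_T=\sum_{i\ge i_T}(f_i(T)-f_i(A_T))^+.
\]
If $T$ is never selected, put $\gamma_T=0$. By monotonicity, the $i$th term is at most $f_i(A_T\cup T)-f_i(A_T)$. If $T_1,T_2,\dots$ are the blocks selected up to the end of round $i$, then
\[
A_{T_1}\subseteq A_{T_1}\cup T_1\subseteq A_{T_2}\subseteq A_{T_2}\cup T_2\subseteq\dots\subseteq F_i.
\]
So their $i$th terms add up to at most $f_i(F_i)$. Hence $\ALG\ge\sum_T\gamma_T$.

Now fix $T$, and fix all random choices except $\theta_T$. Call the run with $\theta_T=\infty$ the \emph{reference run}, and let $Y$ be the final value of $y_T$ in it. The actual run agrees with the reference run until $T$ is selected. Thus $T$ is selected exactly when $\theta_T<Y$.

Suppose that this is the case. Before the update that causes the selection, we have $y_T\le\theta_T$. In the reference run, this update and all later updates of $y_T$ occur in distinct rounds $i\ge i_T$, at moments when $F\supseteq A_T$. The increase in round $i$ is therefore at most $(f_i(T)-f_i(A_T))^+$. It follows that $Y\le\theta_T+\gamma_T$. In all cases, then, $\gamma_T\ge(Y-\theta_T)^+$.

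For $y\ge0$ let $H(y)=\Pr[\theta_T\le y]=\min\{1,\ee^{(y-\tau)/\beta}\}$. We have $H\ge\beta H'$ except at $y=\tau$, and $Y$ does not depend on $\theta_T$. Averaging over $\theta_T$ gives
\[
\Ex[\gamma_T]\ge\int_0^YH(y)\,dy\ge\beta\,(H(Y)-H(0))\ge\beta\,\bigl(\Pr[T\text{ is selected}]-\ee^{-\tau/\beta}\bigr).
\]
Average over the other random choices, sum over $T$, and apply~\eqref{eq:count}.
\end{proof}

The second lemma holds in every run. This is what allows the comparison block to depend on the run.

\begin{lemma}[\textbf{Surviving Block Lemma}]\label{lem:survive}
If $Q<K$, then $\ALG\ge G(T)-\tau$ for every block $T$ such that $F_n\cup T$ is independent.
\end{lemma}

\begin{proof}
Such a block is live until it is selected. Let $i_T$ be the round of its selection, or $n+1$ if there is none. In each round $i<i_T$, the counter $y_T$ grows by at least $f_i(T)-f_i(F_i)$. The total growth in these rounds is at most $\theta_T\le\tau$. In each round $i\ge i_T$ we have $f_i(F_i)\ge f_i(T)$.
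\end{proof}

\begin{lemma}\label{lem:select}
Suppose that in every run with $Q<K$ there is a block $T$ such that $F_n\cup T$ is independent and $G(T)\ge2\tau$. Then $\Ex[\ALG]\ge\tau K/(4tL)$.
\end{lemma}

\begin{proof}
If $\Pr[Q<K]\ge1/2$, Lemma~\ref{lem:survive} gives $\Ex[\ALG]\ge\tau/2\ge\beta K/2$. Otherwise $\Ex[Q]\ge K/2$, and Lemma~\ref{lem:gain} gives $\Ex[\ALG]\ge\beta(K/2-\ee^{-2})\ge\beta K/4$.
\end{proof}

\subsection{Choosing the Budget and the Target}

We next identify a set whose value a few selections cannot destroy. Assume $\OPT>0$. Let $O^*$ maximize $G(S)/|S|^{1/4}$ over nonempty independent sets $S$, and put $k=|O^*|$ and $V=G(O^*)$. Comparing $O^*$ with an optimal set and with the singletons gives
\begin{equation}\label{eq:V}
V\ge(k/r)^{1/4}\,\OPT,\qquad V\ge\max_{e\in E}G(\{e\}).
\end{equation}

\begin{lemma}[\textbf{Robustness Lemma}]\label{lem:robust}
Let $1\le t\le k$, and let $F$ be independent with $|F|\le k/16$. Then there is a block $T$ of at most $t$ elements such that $F\cup T$ is independent and $G(T)\ge tV/(4k)$.
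\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:exchange} to $F$ and $O^*$ to obtain $Z$. By the choice of $O^*$, we have $G(Z)\le(|Z|/k)^{1/4}V\le V/2$. Subadditivity gives $G(O^*\setminus Z)\ge V/2$. Split $O^*\setminus Z$ into at most $\lceil k/t\rceil\le2k/t$ blocks. By subadditivity again, the best of them has value at least $tV/(4k)$.
\end{proof}

The algorithm guesses a budget $b$, which should be about $k/16$. It does not guess a single target, as this would cost a factor $\Lambda$ where we can afford only $\sqrt\Lambda$. It runs as many targets in parallel as the budget allows. For each power of two $b\in[1,r]$, define
\[
t_b=\min\bigl\{u,\lceil\sqrt{b/B}\rceil\bigr\},\qquad c_b=(r/b)^{1/4}\,(b/t_b+t_bB).
\]
Note that $1\le t_b\le b$.

\algbox{{\bf Block Selection Algorithm:}
\begin{itemize}\setlength{\itemsep}{1pt}
\item Set $F\gets\emptyset$, and choose $b$ with probability proportional to $c_b$.
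\item Set $t=t_b$,\quad $P=\lfloor b/t\rfloor$,\quad $K=\min\{tL,P\}$,\quad $h=\min\{\Lambda,\lfloor P/K\rfloor\}$.
\item Choose a uniformly random subset $\Sigma\subseteq\{0,\dots,\Lambda-1\}$ of size $h$.
\item Wait for the first round $i$ with $f_i\not\equiv0$, and let $a=\max_ef_i(\{e\})$.
\item From this round on, run Select$(t,\tau_s,K)$ for each $s\in\Sigma$, where $\tau_s=2^sa/(8r)$.
\end{itemize}}

The set $F$ stays independent, and $a>0$ by subadditivity. We have either $hK=tL\Lambda$ or $hK\ge P/2$. Since $P\ge b/(2t)$,
\begin{equation}\label{eq:hK}
\tfrac14\min\{tL\Lambda,\ b/t\}\le hK\le b/t.
\end{equation}

\begin{proofof}{Theorem~\ref{thm:cap}}
The bound on queries is immediate. Condition on $b$ being the largest power of two that is at most $\max\{1,k/16\}$. Then $t\le b\le k<32b$ and $b-1\le k/16$.

Let $\tau^*=tV/(8k)$. We have $V\ge a$ by~\eqref{eq:V}, and $V\le kn\rho a$ by subadditivity. Hence $a/(8r)\le\tau^*\le rn\rho a/8$. So some $s\in\{0,\dots,\Lambda-1\}$ satisfies $\tau^*/2<\tau_s\le\tau^*$, and this $s$ lies in $\Sigma$ with probability $h/\Lambda$.

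Fix any $\Sigma$ containing $s$. If the copy with target $\tau_s$ selects fewer than $K$ blocks, then all copies together select at most $hK-1$ blocks. By~\eqref{eq:hK},
\[
|F_n|\le(hK-1)t\le b-1\le k/16.
\]
Lemma~\ref{lem:robust} then supplies a block $T$ with $F_n\cup T$ independent and $G(T)\ge2\tau^*\ge2\tau_s$. Thus Lemma~\ref{lem:select} applies to this copy. Using~\eqref{eq:hK} and $L\Lambda\le8B$, we get
\begin{equation}\label{eq:main}
\Ex[\ALG\mid b]\ge\frac h\Lambda\cdot\frac{\tau_sK}{4tL}
\ge\frac{Vb}{256k}\min\Bigl\{\frac tb,\frac1{tL\Lambda}\Bigr\}
=\Omega\Bigl(\frac{Vb/k}{b/t+tB}\Bigr).
\end{equation}
By~\eqref{eq:V} and $k<32b$,
\[
\frac{Vb}{k}\ge\frac{b\cdot\OPT}{r^{1/4}k^{3/4}}=\Omega\bigl((b/r)^{1/4}\,\OPT\bigr).
\]
So $\Ex[\ALG\mid b]=\Omega(\OPT/c_b)$. This $b$ is chosen with probability $c_b/\sum_{b'}c_{b'}$, and the competitive ratio is therefore $O(\sum_{b'}c_{b'})$. Finally,
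\[
\sum_bc_b\le\sum_b(r/b)^{1/4}\bigl(b/u+2\sqrt{bB}+B\bigr)=O\bigl(r/u+\sqrt{rB}+r^{1/4}B\bigr),
\]
since each of the three sums is geometric.
\end{proofof}

\section{Lower Bounds}\label{sec:lower}

Suppose that a restriction of $\M$ has rank $k$ and has $w\ge2$ disjoint bases. Write these bases as the rows of a $w\times k$ array, and let $U$ be its set of entries. A \emph{random word} is a set with one uniformly random entry from each column, chosen independently.

Let $\C$ be a list of $N$ independent random words; repeated words count as different members. For a sublist $\C'$, define
\[
g_{\C'}(S)=\max_{W\in\C'}|S\cap W|,
\]
with $g_\emptyset=0$. This is an XOS function whose singleton values are $0$ or $1$. Given $t>0$, put
\[
\phi_W(S)=(|S\cap W|-t)^+,\qquad \Psi=\max_{S\subseteq U,\ |S|\le k}\ \sum_{W\in\C}\phi_W(S).
\]
Every independent set $F$ has $|F\cap U|\le k$. Hence
\begin{equation}\label{eq:excess}
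g_{\C'}(F)\le t+\sum_{W\in\C'}\phi_W(F)\qquad\text{and}\qquad\sum_{W\in\C}\phi_W(F)\le\Psi.
\end{equation}
We will always choose the parameters so that, for some $\lambda>0$,
\begin{equation}\label{eq:cond}
\ln N\le\lambda t-\ee^\lambda k/w.
\end{equation}

\begin{lemma}[\textbf{Overlap Lemma}]\label{lem:overlap}
A random word $W$ has $\Ex[\rk(W)]\ge k/2$. If~\eqref{eq:cond} holds, then $\Ex[\Psi]\le2k\ln(\ee w)/\lambda$.
\end{lemma}

\begin{proof}
The first statement is the usual greedy argument. Let $W=\{e_1,\dots,e_k\}$, listed by column, and let $\{e_1',\dots,e_k'\}$ be an independent copy. Then
\[
\Ex[\rk(W)]=\sum_j\Pr[e_j\notin\mathrm{span}(e_1,\dots,e_{j-1})]
\ge\sum_j\Pr[e_j'\notin\mathrm{span}(W)]
=\frac{\Ex|U\setminus\mathrm{span}(W)|}{w}.
\]
Each row has at least $k-\rk(W)$ entries outside the span of $W$. Thus $\Ex[\rk(W)]\ge k-\Ex[\rk(W)]$.

For the second statement, fix $S\subseteq U$ with $|S|\le k$. The overlap $|S\cap W|$ is a sum of independent indicators with total mean at most $k/w$. By~\eqref{eq:cond},
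\[
\Ex[\ee^{\lambda\phi_W(S)}]\le1+\ee^{-\lambda t}\,\Ex[\ee^{\lambda|S\cap W|}]\le1+\exp(-\lambda t+\ee^\lambda k/w)\le1+1/N.
\]
The words are independent, so $\Ex[\exp(\lambda\sum_{W\in\C}\phi_W(S))]\le\ee$. There are at most $(\ee w)^k$ choices of $S$, and hence $\Ex[\ee^{\lambda\Psi}]\le\ee\,(\ee w)^k$. Jensen's inequality gives $\lambda\,\Ex[\Psi]\le1+k\ln(\ee w)$.
\end{proof}

In the next two lemmas we give $\C$ to the algorithm in advance. The input is random, so it suffices to consider deterministic algorithms.

\begin{lemma}\label{lem:adv}
Let $D$ and $J$ be positive integers such that $N=J2^D$ satisfies~\eqref{eq:cond}, and let $n\ge D(J+2^J/\rho)$. Then every algorithm for XOS functions on $\M$ has competitive ratio
\[
\Omega\Bigl(\min\Bigl\{\frac kt,\ \frac{JD\lambda}{\ln(\ee w)}\Bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
Split $\C$ into lists $\C_{s,0}$ of $2^D$ words each, for $s=0,\dots,J-1$. The input has stages $s=0,\dots,J-1$, and each stage has phases $j=1,\dots,D$. In phase $(s,j)$, the adversary chooses a uniformly random half $\C_{s,j}$ of $\C_{s,j-1}$. It presents the function $2^sg_{\C_{s,j}}$, divided equally among $\lceil2^s/\rho\rceil$ rounds. After each stage but the last, it stops with probability $1/2$. Any remaining rounds carry the zero function. All nonzero singleton values lie in $[1,\rho]$, and at most $D(J+2^J/\rho)$ rounds are needed.

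\emph{The optimum.} Stage $s$ is the last one with probability at least $2^{-s-1}$. The list $\C_{s,D}$ consists of one word $W$, which is distributed as a random word. A maximal independent subset of $W$ earns at least $2^sD\,\rk(W)$ in stage $s$. By Lemma~\ref{lem:overlap},
\[
\Ex[\OPT]\ge JDk/4.
\]

\emph{The algorithm.} Consider the run in which the adversary never stops early. Let $F_{s,j}$ be the algorithm's set at the end of phase $(s,j)$, and let $F$ be its final set. The actual input reaches stage $s$ with probability $2^{-s}$, independently of the lists, and the two runs agree until it stops. This probability cancels the weight $2^s$. By~\eqref{eq:excess},
\[
\Ex[\ALG]\le\sum_{s,j}\Ex[g_{\C_{s,j}}(F_{s,j})]\le JDt+\sum_{s,j}\Ex\Bigl[\sum_{W\in\C_{s,j}}\phi_W(F_{s,j})\Bigr].
\]
Fix a member $W$ of $\C_{s,0}$. Put $\delta_1=\phi_W(F_{s,1})$, and $\delta_j=\phi_W(F_{s,j})-\phi_W(F_{s,j-1})$ for $j\ge2$. The increment $\delta_j$ is nonnegative, and it is determined by the history up to phase $(s,j)$. Given that history, $W\in\C_{s,j'}$ with probability at most $2^{j-j'}$ for each $j'\ge j$. So the contribution of $W$ to the last sum is
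\[
\sum_j\Ex\Bigl[\delta_j\sum_{j'\ge j}\mathbf 1\{W\in\C_{s,j'}\}\Bigr]\le2\sum_j\Ex[\delta_j]\le2\,\Ex[\phi_W(F)].
\]
Summing over all $W\in\C$ gives $\Ex[\ALG]\le JDt+2\,\Ex[\Psi]$. Lemma~\ref{lem:overlap} completes the proof.
\end{proof}

\begin{lemma}\label{lem:iid}
Suppose that $N=n^n$ satisfies~\eqref{eq:cond}. Then there is a distribution on XOS functions such that, for $n$ independent draws, every online algorithm has
\[
\frac{\Ex[\OPT]}{\Ex[\ALG]}=\Omega\Bigl(\min\Bigl\{\frac kt,\ \frac{n\lambda}{\ln(\ee w)}\Bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f_i=g_{\C_i}$, where $\C_i$ contains each member of $\C$ independently with probability $1/n$. With probability $1-(1-n^{-n})^N\ge1/2$, some member lies in all $n$ sublists. The first such member is distributed as a random word, so $\Ex[\OPT]\ge nk/4$. By~\eqref{eq:excess},
\[
f_i(F_i)\le t+\sum_{W\in\C_i}\phi_W(F_{i-1})+\sum_{W\in\C}\bigl(\phi_W(F_i)-\phi_W(F_{i-1})\bigr).
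\]
Given $\C$, the sublist $\C_i$ is independent of $F_{i-1}$. So the first sum has expectation at most $\Ex[\Psi]/n$. The second sum telescopes over $i$ to at most $\Psi$. Hence $\Ex[\ALG]\le nt+2\,\Ex[\Psi]$.

This bound applies in particular to the algorithm that plays optimally for each list $\C$. By Lemma~\ref{lem:overlap} and averaging, some fixed list gives the stated ratio. For a fixed list, the $f_i$ are independent and identically distributed.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:lower}}
Both statements are trivial for bounded $r$, so let $r$ be large. Take $k=r$, $w=\lfloor m/r\rfloor\ge r^2$ and $\lambda=\ln(w/r)$. Then $\lambda\ge\frac12\ln w\ge\ln r$ and $\lambda=\Theta(\log m)$. Condition~\eqref{eq:cond} becomes $\ln N\le\lambda t-1$.

For (a), let
\[
t=4\sqrt{r/B}\ge4,\qquad D=\lfloor\lambda t/4\rfloor,\qquad J=\lfloor\log(\rho n^{1/4})\rfloor.
\]
Since $n\ge r^2$, we have $J=\Theta(\log(2nr\rho))$, and so $JD=\Theta(tB)=\Theta(\sqrt{rB})$. Also $J\le B\le r\le\ee^\lambda$, which gives
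\[
\ln(J2^D)\le\lambda+\lambda t/4\le\lambda t-1.
\]
As $JD=O(r)$, the number of rounds needed is at most $JD+Dn^{1/4}=O(n^{3/4})$, which is at most $n$. Lemma~\ref{lem:adv} gives the ratio $\Omega(\min\{r/t,JD\})=\Omega(\sqrt{rB})$.

For (b), let $t=\sqrt r$ and $n=\lfloor\sqrt r\rfloor$. Then $n\ln n\le\lambda t/2\le\lambda t-1$, and Lemma~\ref{lem:iid} gives the ratio $\Omega(\sqrt r)$.
\end{proofof}

\section{The Competitive Ratio of a Given Matroid}

Every matroid splits into a dense part, to which the lower bound applies, and a sparse part, on which a random choice does well. The following is a standard consequence of Fact~\ref{fact:edmonds}.

\begin{lemma}\label{lem:split}
For every positive integer $w$ there is a set $S\subseteq E$ such that $\M|S$ has $w$ disjoint bases and $E\setminus S$ is a union of $w$ independent sets.
\end{lemma}

\begin{proof}
Let $S$ maximize $|S|-w\,\rk(S)$. For $A\subseteq S$, comparing $S$ with $A$ gives $|S\setminus A|\ge w(\rk(S)-\rk(A))$. For $A\subseteq E\setminus S$, comparing $S$ with $S\cup A$ gives $|A|\le w(\rk(S\cup A)-\rk(S))\le w\,\rk(A)$. Now apply Fact~\ref{fact:edmonds}.
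\end{proof}

\begin{proofof}{Theorem~\ref{thm:every}}
For the upper bound, apply Lemma~\ref{lem:split} with $w=R+1$, and write $E\setminus S=I_1\cup\dots\cup I_w$ with each $I_j$ independent. By the definition of $R$, we have $\rk(S)<w^2$. With probability $1/2$, take a uniformly random $I_j$ in the first round and keep it. Otherwise run the algorithm of Theorem~\ref{thm:upper} on $\M|S$, doing nothing if $S$ is empty. If $O$ is optimal, then
\[
\OPT\le G(O\cap S)+\sum_{j=1}^wG(I_j).
\]
The first option earns a $1/w$ fraction of the sum in expectation. The second earns $G(O\cap S)$ up to a factor $O(w\sqrt B+\sqrt w\,B)$.

For the lower bound we may assume $R\ge2$. Take a restriction of rank $k\ge R^2$ with $w=R$ disjoint bases, and set
\[
\lambda=1,\qquad t=8k/R,\qquad D=R,\qquad J=\lceil\ln(\ee R)\rceil.
\]
The right side of~\eqref{eq:cond} is at least $5k/R\ge5R$, while $\ln(J2^D)\le2R$. With $\rho=1$, the number of rounds needed is $D(J+2^J)\le8R^2$. Lemma~\ref{lem:adv} gives the ratio $\Omega(R)$.
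\end{proofof}

\section{Extensions}\label{sec:ext}

We close with two refinements of the lower bounds and two extensions of the algorithm.

\subsection*{A limited number of value queries}

The term $r/u$ in Theorem~\ref{thm:cap} is needed even offline. The argument is a standard one, in the style of~\cite{MSV}.

\begin{lemma}\label{lem:query}
On the uniform matroid of rank $r$ with $m\ge r^3$ elements, every algorithm that makes at most $m^u$ value queries has ratio $\Omega(r/u)$, even for a single XOS function.
\end{lemma}

\begin{proof}
Let $r$ be large, and let $W$ be a random word with $k=r$ and $w=\lfloor m/r\rfloor$. Define
\[
f_0(S)=\max\{\min\{|S|,12u\},\ |S|/r\},\qquad f(S)=\max\{f_0(S),\ |S\cap W|\}.
\]
Then $f$ is XOS and $\OPT=r$. For a fixed $S$, the event $f(S)\ne f_0(S)$ requires $|S\cap W|\ge x$, where $x=\max\{12u,|S|/r\}$. The mean of $|S\cap W|$ is at most $xr/w$. By the Chernoff bound, the event has probability at most $(\ee r/w)^x\le(m^{-1/4})^{12u}=m^{-3u}$.

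Run a deterministic algorithm on $f_0$, and take a union bound over its queries and its output. With probability at least $1-1/r$, the function $f$ agrees with $f_0$ on all these sets. In that case the algorithm behaves identically on $f$ and earns at most $12u$. Its expected reward is thus at most $12u+1$.
\end{proof}

Theorem~\ref{thm:cap}, Theorem~\ref{thm:lower}(a) and Lemma~\ref{lem:query} together give the trade-off $\Theta(r/u+\sqrt{rB})$ stated in the introduction.

\subsection*{Functions with short descriptions}

The functions in Section~\ref{sec:lower} are maxima of exponentially many additive functions. A polylogarithmic ratio remains impossible when all the additive functions are listed in the input. The construction below uses points, lines and a hidden low-degree polynomial, as Hoppenworth et al.~\cite{HLMT} do for a covering problem. We claim only the transfer to the present setting.

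\begin{theorem}\label{thm:short}
For infinitely many $m$, every algorithm for a suitable uniform matroid on $m$ elements has ratio $2^{\Omega(\sqrt{\log m})}$. This holds even if $n\le m$ and each $f_i$ is a maximum of at most $m$ additive functions with coefficients in $\{0,1\}$.
\end{theorem}

\begin{proof}
Let $v\ge2$, $D=2^v$ and $q=4D^3$. Take $E=\FF_q^v\times\FF_q$ and $r=q^v$, so that $\log m=\Theta(v^2)$. List $\{0,1\}^v$ as $p_1,\dots,p_D$, and choose independent uniform values $\sigma_1,\dots,\sigma_D\in\FF_q$.

In phase $j$, one function arrives for each of the $(r-1)/(q-1)$ lines $\ell=\{p_j+zd:z\in\FF_q\}$ through $p_j$. Its value on $S$ is the maximum of
\[
|S\cap\{(p_j+zd,\ \pi(z)):z\ne0\}|
\]
over the $q^v$ polynomials $\pi\in\FF_q[z]$ with degree at most $v$ and $\pi(0)=\sigma_j$. There is a multilinear polynomial that takes the value $\sigma_j$ at $p_j$ for all $j$. Its graph has $r$ elements and earns $q-1$ from every function. So $\OPT\ge D(r-1)$.

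Let $S$ be the algorithm's set before phase $j$, which is independent of $\sigma_j$. Fix a line $\ell$, and let $s_\ell$ count the elements of $S$ that lie over $\ell\setminus\{p_j\}$. For each of the $q$ possible values of $\sigma_j$, choose a maximizing polynomial. Let $\mu_e$ be the number of these polynomials that pass through the element $e$, for each of the $s_\ell$ elements. Any two of the polynomials agree on at most $v$ points, so $\sum_e\mu_e(\mu_e-1)\le q^2v$. By $\mu_e\le1+\sqrt{\mu_e(\mu_e-1)}$ and the Cauchy--Schwarz inequality,
\[
\sum_e\mu_e\le s_\ell+q\sqrt{vs_\ell}.
\]
Thus $S$ earns at most $s_\ell/q+\sqrt{vs_\ell}$ from $\ell$ in expectation. The sets $\ell\setminus\{p_j\}$ are disjoint, so $\sum_\ell s_\ell\le r$. By Cauchy--Schwarz again, the expected reward of $S$ in the phase is at most
\[
r/q+r\sqrt{v/(q-1)}\le r/D.
\]
An element added during the phase increases the reward of that phase by at most $1$. Hence $\Ex[\ALG]\le2r$, and the ratio is at least $D/4$.
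\end{proof}

\subsection*{Intersections of matroids}

Suppose that $F$ must be independent in $p$ matroids, and let $r$ be the largest size of a feasible set. Fact~\ref{fact:exchange} then holds with $|Z|\le p|F|$, by taking the union of the $p$ sets $Z$. So Lemma~\ref{lem:robust} holds for $|F|\le k/(16p)$. The analysis of Select uses only that subsets of feasible sets are feasible.

Run the algorithm with $u=r$ and with budgets $b\le\max\{1,r/p\}$. Condition on the largest power of two $b\le\max\{1,k/(16p)\}$. Inequality~\eqref{eq:main} is unchanged, and $k<32pb$ gives $\Ex[\ALG\mid b]=\Omega(\OPT/(p^{3/4}c_b))$. Summing $p^{3/4}c_b$ over the allowed budgets gives the ratio $O(\sqrt{prB}+p^{3/4}r^{1/4}B)$.

\subsection*{Unknown $n$ and $\rho$}

The algorithm needs only a number $x\ge\log(2nr\rho)$, with which it can use $\Lambda=2x$ and $B=x\log(2m)$. Following the guessing method of~\cite{BNRS}, choose $x=2^j$ with probability proportional to $(j+1)^{-2}$, for $j\ge0$. The smallest valid guess is within a factor of two of the true value. The competitive ratio therefore grows by a factor $O((\log\log(4nr\rho))^2)$.

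\end{document}
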